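\documentclass[leqno,12pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb,amsmath,enumerate,hyperref}
\usepackage[margin=21mm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\one}{\mathbf 1}
\newcommand{\bL}{\mathbf L}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cM}{\mathcal M}
\newcommand{\cR}{\mathcal R}
\newcommand{\cK}{\mathcal K}
\newcommand{\cB}{\mathcal B}
\newcommand{\cN}{\mathcal N}
\newcommand{\eps}{\varepsilon}
\newcommand{\at}{\mathrm{at}}
\newcommand{\step}[1]{\par\medskip\noindent\textbf{#1}}

\begin{document}

\title[Geometric atoms for Schr\"odinger operators]{Geometric atoms for product Hardy spaces of Schr\"odinger operators: arbitrary potentials and sharp conditions}
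\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a Chang--Fefferman-type atomic characterization of the product Hardy spaces of $k$ Schr\"odinger operators $L_i=-\Delta+V_i$, for every $k\ge1$, every $0<p\le1$, and arbitrary nonnegative locally integrable potentials. For $p=1$ the operators enter the definition of an atom only through the scalar functions $e^{-tL_i}\mathbf 1$.

We then determine exactly when this cancellation condition can be replaced by ordinary partial cancellation below the scales of given coverings. For $p=1$ the criterion involves only the normalized Neumann ground state energy of cubes. It must decay logarithmically below the covering scale and stay bounded away from zero on fixed enlargements of the covering cubes. This turns a recent two-parameter theorem of Hejna-\L y\.zwa into an equivalence, in any number of parameters. We also show that in dimensions $n\ge3$ no bounded number of exact cancellation conditions per cube gives uniformly bounded atoms for all potentials.
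\end{abstract}

\maketitle

\section{Introduction}

This paper describes, by geometric atoms, the product Hardy spaces $H^p_{\bL}$ of $k$ Schr\"odinger operators
\[
L_i=-\Delta_{x_i}+V_i,\qquad 0\le V_i\in L^1_{\rm loc}(\R^{n_i}),\qquad i=1,\dots,k,
\]
each with its own semigroup parameter. We answer two questions. Which cancellation condition describes $H^p_{\bL}$ when nothing more is known about the potentials? For which potentials can it be replaced by ordinary cancellation below a local scale?

Product atoms go back to Chang and Fefferman \cite{CF}. They are supported in sets of finite measure and split into pieces which are attached to dyadic rectangles and have mean zero in each variable. Three or more parameters were treated by Pipher \cite{Pi}. For a general potential one has atoms of the form $L^Mb$ \cite{HLMMY}, also on products of two spaces \cite{CDLWY,LLSY}. These are defined through the range of the operator.

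Atoms defined by support, size and cancellation are known under further hypotheses. Dziuba\'nski and Zienkiewicz \cite{DZ04} proved that $H^1_L$ is a local Hardy space of Goldberg type \cite{G}, adapted to a covering of $\R^n$ by cubes $Q$, provided that for some $\delta>0$
\begin{gather}
\sup_x\int_0^{2t}e^{s\Delta}(\one_{Q^{***}}V)(x)\,ds\le C\big(t/\ell(Q)^2\big)^{\delta},\qquad 0<t\le\ell(Q)^2,\tag{K}\label{K}\\
\sup_{Q^{****}}e^{-2^j\ell(Q)^2L}\one\le Cj^{-1-\delta},\qquad j\ge1.\tag{D}\label{D}
\end{gather}
Here the stars denote fixed enlargements, normalized as in \cite{H}. This covers reverse H\"older potentials and, on the line, all nonzero potentials \cite{CZ}. For other classes, cancellation is taken against $L$-harmonic functions \cite{DZ12,DZ13,Pr,PSY,PS}. Preisner \cite{Pr} raises the general problem of finding geometric atoms, and gives an example in which weighted and ordinary cancellation lead to different norms.

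The closest earlier result is due to Hejna-\L y\.zwa \cite[Theorems~2.5 and~2.6]{H}. She treats $k=2$, $p=1$ and $V_i\in L^2_{\rm loc}$, and assumes \eqref{K} and \eqref{D} in both factors. She obtains product atoms with ordinary partial cancellation below the covering scales, and a formula for the Hardy norm as a sum of local product norms.

Our first result, Theorem~\ref{thm:A}, needs no hypothesis on the potentials and holds for all $k\ge1$ and $0<p\le1$. For $k=p=1$ the atoms are
\[
\operatorname{supp}a\subset I,\qquad \|a\|_2\le|I|^{-1/2},\qquad
\int_0^\infty\Big|\int a(x)\,e^{-tL}\one(x)\,dx\Big|^2dt\le\ell(I)^2,
\]
where $I$ is any cube. For $V=0$ the last condition says that $\int a=0$. For constant $V>0$ it is an approximate cancellation condition of the kind used in \cite{BLL,DLPV}. Proposition~\ref{prop:no} shows that in general it cannot be replaced by a bounded number of exact conditions.

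Our second result gives necessary and sufficient conditions for ordinary cancellation. Let $\lambda(I)$ be $\ell(I)^2$ times the bottom of the Neumann spectrum of $-\Delta+V$ on the cube $I$, truncated at $1$. Theorem~\ref{thm:C} shows that the conclusion of \cite{H} holds, for any number of parameters, if and only if in each factor there are $C,\Lambda$ such that
\[
\lambda(I)\le\frac{C}{\log\big(e\ell(Q)/\ell(I)\big)}
\qquad\text{and}\qquad \lambda(\Lambda Q)\ge C^{-1}
\]
for all covering cubes $Q$ and all smaller cubes $I$ meeting $Q$. To our knowledge this is new already for $k=1$. Theorem~\ref{thm:B} gives a criterion for $\max_in_i/(n_i+1)<p\le1$. As an example, let $n\ge3$, $\beta>0$, and
\begin{equation}\label{eq:Vbeta}
V_\beta(x)=1+|x|^{-2}\big(\log(e/|x|)\big)^{-\beta}\one_{\{|x|<1\}}.
\end{equation}
None of these potentials satisfies \eqref{K} and \eqref{D}. Their Hardy space is Goldberg's $h^1$ exactly when $\beta\ge1$.

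The main tool is an estimate for $e^{-tL}f$ in a Gaussian weighted $L^2$ space. It shows that, whatever the potential, only finitely many moments of $e^{-tL}f$ can prevent its decay. Such weights are familiar from self-similar variables \cite{EK}. Product atoms are estimated by inclusion--exclusion and a maximal estimate of Frazier and Jawerth \cite{FJ}, with no use of Journ\'e's lemma. The decomposition uses the tent space method and finite propagation speed, as in \cite{CF,HLMMY}. The transfer of one-parameter inequalities to products by random signs is taken from \cite{H}. The comparison of Neumann energies with capacities follows classical ideas \cite{Ma}. On the line, the function $1-e^{-tL}\one$ also appears in recent work on sharp potential conditions for Lipschitz--Zygmund spaces \cite{H2}.

Two limitations should be noted. We do not characterize the local description for smaller $p$, where higher moments occur. For $p<1$ our condition at large scales still involves the semigroup.

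Section~\ref{sec:setting} states the results. Section~\ref{sec:general} treats arbitrary potentials, and Section~\ref{sec:local} treats local product spaces. The one-parameter comparison occupies Section~\ref{sec:comparison}. The proofs are completed in Section~\ref{sec:proofs}.

\section{Setting and main results}\label{sec:setting}

\subsection{Schr\"odinger operators}
Let $L_i$ be the form sum of $-\Delta$ and $V_i$. An operator with index $i$ acts in $x_i$ alone. We drop the index when a single factor is discussed. Write $H_t=e^{t\Delta}$, with kernel $h_t$, and
\[
K_t=e^{-tL},\qquad \omega_t=K_t\one,\qquad D_t=t^2LK_{t^2}.
\]
With constants independent of $V$, the kernels satisfy
\begin{equation}\label{eq:gauss}
0\le K_t(x,y)\le h_t(x-y),\qquad |(tL)^mK_t(x,y)|\le C_mt^{-n/2}e^{-c|x-y|^2/t};
\end{equation}
see \cite[Theorem~6.17]{Ou}. Thus $0\le\omega_t\le1$, and $\omega_t$ is nonincreasing in $t$. Also $\ker L=\{0\}$. If $\varphi$ is an even Schwartz function with $\operatorname{supp}\widehat\varphi\subset[-\delta,\delta]$, then $\varphi(t\sqrt L)$ enlarges supports by at most $\delta t$ \cite[Lemma~3.5]{HLMMY}.

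Cubes have sides parallel to the axes, centre $x_I$ and side length $\ell(I)$. We fix $0<p\le1$ and put, in each factor,
\[
\gamma=n(1/p-1),\qquad N=\lfloor\gamma\rfloor.
\]

\subsection{Square functions and product Hardy spaces}
Let $Tf(x)$ be the function $(z,t)\mapsto D_tf(x+tz)$, regarded as an element of $L^2(B(0,1)\times(0,\infty),dz\,dt/t)$. We write $|\cdot|$ for the Hilbert norm of a vector-valued function at a spatial point. The conical square functions are
\[
S_Lf=|Tf|,\qquad S_{\bL}f=|T_1\cdots T_kf|.
\]
They are bounded on $L^2$ and vanish only for $f=0$. The space $H^p_{\bL}$ is the completion of $\{f\in L^2:S_{\bL}f\in L^p\}$ in the quasi-norm $\|S_{\bL}f\|_p$.

If $B$ is sublinear and bounded on $L^2$, and $f=\sum f_\nu$ in $L^2$, then $\|Bf\|_p^p\le\sum\|Bf_\nu\|_p^p$. We use this without comment to pass from atoms to their sums.

\subsection{Admissible coverings and conditions}
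Put $Q^*=2Q$, $Q^{**}=4Q$, $Q^{***}=8Q$ and $Q^{****}=16Q$. An \emph{admissible covering} $\cQ$ is a countable family of closed cubes with disjoint interiors, whose union has full measure, and such that
\begin{equation}\tag{F}\label{F}
P,Q\in\cQ,\quad P^{****}\cap Q^{****}\ne\varnothing\quad\Longrightarrow\quad\ell(P)\le C\ell(Q).
\end{equation}
Each $Q^{****}$ is then covered by boundedly many cubes of $\cQ$, all of size comparable to $Q$. According as $x_Q\in P^{****}$ or not, \eqref{F} or the distance to $x_Q$ gives
\begin{equation}\label{eq:growth}
\ell(P)\le C\big(\ell(Q)+|x-x_Q|\big),\qquad x\in P,\quad P,Q\in\cQ.
\end{equation}
Fix a smooth partition of unity $0\le\phi_Q\le1$ with $\operatorname{supp}\phi_Q\subset Q^*$ and $|\partial^\alpha\phi_Q|\le C_\alpha\ell(Q)^{-|\alpha|}$.

Let $\psi\in C_c^\infty$ have integral one, let $\psi_s=s^{-n}\psi(\cdot/s)$, and set
\[
\cB_rg=\big(\psi_r*g,\ (\psi_{2^{-j}r}*g-\psi_{2^{1-j}r}*g)_{j\ge1}\big)\in\ell^2 .
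\]
Given admissible coverings $\cQ_1,\dots,\cQ_k$, define
\[
\|g\|_{h^p_{r_1,\dots,r_k}}=\|\cB_{r_1}\cdots\cB_{r_k}g\|_p,\qquad
\|f\|_{\cQ}^p=\sum_{Q_i\in\cQ_i}\|\phi_{Q_1}\cdots\phi_{Q_k}f\|^p_{h^p_{\ell(Q_1),\dots,\ell(Q_k)}}.
\]

The normalized Neumann energy of a cube is
\begin{equation}\label{eq:lambda}
\lambda(I)=\min\bigg\{1,\ \ell(I)^2\inf_{0\ne u\in W^{1,2}(I)}\frac{\int_I(|\nabla u|^2+V|u|^2)}{\int_I|u|^2}\bigg\}\le\ell(I)^{2-n}\int_IV.
\end{equation}
Suppose that $\gamma<1$. Put $\eps(s)=1$ for $s\ge1$. For $0<s<1$ put
\[
\eps(s)=s^\gamma\quad\text{if }p<1,\qquad \eps(s)=1/\log(e/s)\quad\text{if }p=1.
\]
We consider the following conditions, with constants uniform in $Q\in\cQ$:
\begin{gather}
\lambda(I)\le C\eps\big(\ell(I)/\ell(Q)\big)\quad\text{for every cube $I$ meeting $Q$},\tag{$\mathrm K_p$}\label{Kp}\\
\sum_{j\ge0}\Big(\frac{2^{j\gamma}}{|Q|}\int_Q\omega_{4^j\ell(Q)^2}\Big)^p\le C,\tag{$\mathrm D_p$}\label{Dp}\\
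\lambda(\Lambda Q)\ge c>0\quad\text{for some fixed }\Lambda\ge1.\tag{N}\label{N}
\end{gather}

\subsection{Atoms and the main results}
Let $I$ be a cube of side $r$, and let $f\in L^2$ be supported in $3I$. For $t>0$ and $|\alpha|\le N$ put
\[
\cM_If(t,\alpha)=\frac{(t+r^2)^{(N-|\alpha|)/2}}{|I|^{1/2}r^{N+1}}\int f(x)\,K_t\big[(\cdot-x_I)^\alpha\big](x)\,dx.
\]
Its $L^2$ norm is taken with respect to $dt$ and counting measure in $\alpha$. If $N=0$, then $\cM_If(t)=|I|^{-1/2}r^{-1}\int f\omega_t$. If $V=0$, then $\|\cM_If\|_2$ is finite exactly when the moments of $f$ of order at most $N$ vanish.

\begin{definition}\label{def:atoms}
Let $\cR$ be a finite family of dyadic rectangles $R=I_1\times\dots\times I_k$, and let $\Omega$ be a set of finite measure containing every $3R$. Let $a=\sum_{R\in\cR}a_R$, where $a_R\in L^2$ vanishes outside $3R$. For $A\subset\{1,\dots,k\}$ and $I_A=(I_i)_{i\in A}$, let $a_{I_A}$ be the sum of those $a_R$ whose $i$th side is $I_i$ for all $i\in A$. In particular $a_{I_\varnothing}=a$. Assume the size condition
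\begin{equation}\label{eq:size}
\sum_{I_A}\|a_{I_A}\|_2^2\le|\Omega|^{1-2/p}\qquad\text{for every }A.
\end{equation}
\begin{enumerate}
\item We call $a$ an \emph{$\bL$-atom} if
\begin{equation}\label{eq:canc}
\sum_{I_A}\Big\|\Big(\prod_{i\in B}\cM_{I_i}\Big)a_{I_A}\Big\|_2^2\le|\Omega|^{1-2/p}\qquad\text{whenever }\varnothing\ne B\subset A.
\end{equation}
\item We call $a$ a \emph{$\cQ$-atom} if there are $Q_i\in\cQ_i$ such that $\Omega\subset Q_1^{**}\times\dots\times Q_k^{**}$, and $\int a_R\,dx_i=0$ whenever $\ell(I_i)<\ell(Q_i)/8$.
\end{enumerate}
\end{definition}

For $f\in L^2$, let $\|f\|_{\at,\bL}$ be the infimum of $(\sum|c_\nu|^p)^{1/p}$ over all representations $f=\sum c_\nu a_\nu$ by $\bL$-atoms which converge in $L^2$. Define $\|f\|_{\at,\cQ}$ in the same way. All quasi-norms may take the value $\infty$.

\begin{theorem}\label{thm:A}
Let $k\ge1$ and $0<p\le1$, and let the potentials $0\le V_i\in L^1_{\rm loc}$ be arbitrary. Then
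\[
\|S_{\bL}f\|_p\asymp\|f\|_{\at,\bL},\qquad f\in L^2,
\]
with constants depending only on $p$ and $n_1,\dots,n_k$.
\end{theorem}

\begin{theorem}\label{thm:B}
Let $\max_in_i/(n_i+1)<p\le1$, and let $\cQ_i$ be admissible coverings. The following are equivalent.
\begin{enumerate}[\rm(a)]
\item $\|S_{\bL}f\|_p\asymp\|f\|_{\at,\cQ}$ for $f\in L^2$.
\item $\|S_{\bL}f\|_p\asymp\|f\|_{\cQ}$ for $f\in L^2$.
\item Every pair $(V_i,\cQ_i)$ satisfies \eqref{Kp} and \eqref{Dp}.
\end{enumerate}
\end{theorem}

For $p=1$ every atom has $L^1$ norm at most one. Let $H^1_{\at}(\bL)$ and $H^1_{\at}(\cQ)$ be the spaces of $L^1$-convergent sums $\sum c_\nu a_\nu$ of the respective atoms, normed by the infimum of $\sum|c_\nu|$.

\begin{theorem}\label{thm:C}
For arbitrary potentials, $H^1_{\bL}$ embeds canonically in $L^1$ and equals $H^1_{\at}(\bL)$, with equivalent norms. It equals $H^1_{\at}(\cQ)$, with equivalent norms, if and only if every pair $(V_i,\cQ_i)$ satisfies $(\mathrm K_1)$ and \eqref{N}.
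\end{theorem}

For $k=2$, $H^1_{\at}(\cQ)$ is the atomic space of \cite{H}; see Subsection~\ref{sub:examples}.

\begin{proposition}\label{prop:no}
Let $n\ge3$. There is a locally bounded $V\ge0$ with the following property. For every $m$ there are a unit cube $I$ and an $m$-dimensional space $E\subset L^2(I)$ such that $\|S_Lf\|_1\ge m\|f\|_2$ for all $f\in E$.
\end{proposition}

Thus, whichever $m-1$ linear conditions are imposed on $L^2(I)$, some function of $L^2$ norm one satisfies them and has Hardy norm at least $m$.

\section{Product atoms for arbitrary potentials}\label{sec:general}

Constants in this section do not depend on the potentials. The letter $\cK$ denotes a separable Hilbert space.

\subsection{A Gaussian energy estimate}

\begin{lemma}\label{lem:energy}
Let $f\in L^2(\R^n;\cK)$ be supported in $3I$, and let $r=\ell(I)$. For $t\ge r^2$,
\[
|K_tf(x)|+|tLK_tf(x)|\le C|I|^{1/2}\Big(\frac r{\sqrt t}\Big)^{N+1}t^{-n/2}e^{-c|x-x_I|^2/t}\big(\|f\|_2+\|\cM_If\|_{L^2(0,t)}\big).
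\]
\end{lemma}

\begin{proof}
By summing squares over coordinates we may assume that $f$ is scalar. Take $x_I=0$ and put $E_s(g)=\int|g|^2/h_s$.

\step{Step 1: The free heat flow.} The functions $e_{\alpha,s}=(2s)^{|\alpha|/2}(\alpha!)^{-1/2}\partial^\alpha h_s$ form an orthonormal basis of $L^2(dx/h_s)$. Indeed, up to sign, $e_{\alpha,s}/h_s$ are the normalized Hermite polynomials in $x/\sqrt{2s}$. With $\theta=s/(s+\delta)$ we have $H_\delta e_{\alpha,s}=\theta^{|\alpha|/2}e_{\alpha,s+\delta}$. Hence, for $g=\sum g_\alpha e_{\alpha,s}$,
\[
E_{s+\delta}(H_\delta g)=\sum_\alpha\theta^{|\alpha|}|g_\alpha|^2\le\theta^{N+1}E_s(g)+(1-\theta^{N+1})\sum_{|\alpha|\le N}|g_\alpha|^2.
\]
Each $g_\alpha$ is the integral of $g$ against a fixed polynomial of degree $|\alpha|$ in $x/\sqrt s$. Therefore
\begin{equation}\label{eq:heatstep}
(s+\delta)^{N+1}E_{s+\delta}(H_\delta g)\le s^{N+1}E_s(g)+C\delta(s+\delta)^N\sum_{|\alpha|\le N}s^{-|\alpha|}\Big|\int x^\alpha g\Big|^2.
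\end{equation}

\step{Step 2: The potential.} Let $\delta=t/m$, $u_0=f$ and $u_{j+1}=e^{-\delta V}H_\delta u_j$. Multiplication by $e^{-\delta V}$ does not increase $E_s$. Apply \eqref{eq:heatstep} to $u_j$ with $s=r^2+j\delta$, and sum over $j<m$.

By the Trotter--Kato formula \cite{Ka}, $u_j\to K_\sigma f$ in $L^2$ as $m\to\infty$ and $j\delta\to\sigma \in (0,t]$. Since $|u_j|\le H_{j\delta}|f|$, the moments of $u_j$ converge boundedly. Fatou's lemma on the left and dominated convergence on the right give
\begin{align*}
(t+r^2)^{N+1}E_{t+r^2}(K_tf)&\le r^{2N+2}E_{r^2}(f)+C\sum_{|\alpha|\le N}\int_0^t(\sigma+r^2)^{N-|\alpha|}\Big|\int x^\alpha K_\sigma f\Big|^2d\sigma\\
&\le C|I|r^{2N+2}\big(\|f\|_2^2+\|\cM_If\|^2_{L^2(0,t)}\big).
\end{align*}

\step{Step 3: The pointwise bound.} Let $u=K_{t/2}f$. By \eqref{eq:gauss} and Cauchy--Schwarz, $|K_{t/2}u(x)|+|tLK_{t/2}u(x)|$ is at most
\[
CE_{t/2+r^2}(u)^{1/2}\Big(\int t^{-n}e^{-c|x-y|^2/t}h_{t/2+r^2}(y)\,dy\Big)^{1/2}.
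\]
For $t\ge r^2$ the last factor is at most $Ct^{-n/2}e^{-c'|x|^2/t}$. Now use Step~2 at time $t/2$.
\end{proof}

\subsection{Estimates for atoms}
For $f$ supported in $3I$, let $F_If(x)$ be obtained from $Tf(x)$ by replacing with zero the values at which $t\le\ell(I)$ and $x+tz\in5I$. Then $(T-F_I)f$ vanishes outside $7I$. Put also
\[
U_If(x)=|I|^{-1/2}\one_I(x)\,(f,\cM_If),
\]
where the pair $(f,\cM_If)$ is one vector in the direct sum of two $L^2$ spaces.

\begin{lemma}\label{lem:far}
Let $I$ run over finitely many dyadic cubes. Suppose that $f_I\in L^2(\R^n;\cK)$ is supported in $3I$ and $\|\cM_If_I\|_2<\infty$. Then
\[
\Big\|\sum_IF_If_I\Big\|_p\le C\Big\|\Big(\sum_I|U_If_I|^2\Big)^{1/2}\Big\|_p.
\]
\end{lemma}

\begin{proof}
Write $|U_If_I|=c_I\one_I$ and $g_r=\sum_{\ell(I)=r}c_I\one_I$. Let $d=n+N+1$. Since $\gamma<N+1$, we can choose $q$ with $n/d<q<p$. For $\ell(I)=r$,
\[
|F_If_I(x)(z,t)|\le Cc_I
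\begin{cases}
(r/t)^{d}(1+|x-x_I|/t)^{-d},&t>r,\\
(t/r)(1+|x-x_I|/r)^{-d},&t\le r.
\end{cases}
\]
The first bound is Lemma~\ref{lem:energy}. The second follows from \eqref{eq:gauss}, because $x+tz\notin5I$ and $\|f_I\|_1\le Cc_I|I|$.

Let $M$ be the Hardy--Littlewood maximal operator. For $s\ge r$,
\[
\sum_{\ell(I)=r}c_I(1+|x-x_I|/s)^{-d}\le C(s/r)^{n/q}M(g_r^q)(x)^{1/q}.
\]
To see this, split into dyadic annuli about $x$ and use $\sum c_I\le(\sum c_I^q)^{1/q}$ in each; compare \cite[Lemma~A.2]{FJ}. With $\delta=\min(1,d-n/q)>0$ we get
\[
\Big|\sum_IF_If_I(x)(z,t)\Big|\le C\sum_r\min(r/t,t/r)^\delta M(g_r^q)(x)^{1/q}.
\]
By Schur's test, the $L^2(dz\,dt/t)$ norm of this function is at most $C(\sum_rM(g_r^q)(x)^{2/q})^{1/2}$. The Fefferman--Stein inequality in $L^{p/q}(\ell^{2/q})$ \cite{FS} completes the proof.
\end{proof}

\begin{proposition}\label{prop:bounded}
Every $\bL$-atom satisfies $\|S_{\bL}a\|_p\le C$.
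\end{proposition}

\begin{proof}
We write $U_{I_A}$, $F_{I_A}$ and $T_A$ for products over $i\in A$. Operators in different variables commute. Set
\[
\Phi_A=\Big(\sum_{I_A}|U_{I_A}T_{A^c}a_{I_A}|^2\Big)^{1/2},\qquad\text{so that }\Phi_\varnothing=S_{\bL}a.
\]

\step{Step 1: The part near $\Omega$.} By \eqref{eq:size}, \eqref{eq:canc} and the $L^2$ boundedness of the $T_i$, we have $\|\Phi_A\|_2^2\le C|\Omega|^{1-2/p}$. Let $\Omega'=\bigcup_{R\in\cR}7R$. The strong maximal theorem gives $|\Omega'|\le C|\Omega|$. By H\"older's inequality, $\|\one_{\Omega'}\Phi_A\|_p\le C$.

\step{Step 2: Inclusion--exclusion.} For each $R$, the function $U_{I_A}\prod_{i\notin A}(T_i-F_{I_i})a_R$ vanishes outside $7R$. Expand the product and sum over the $R$ with given sides $I_A$. Outside $\Omega'$ we obtain
\[
\sum_{A'\supset A}(-1)^{|A'\setminus A|}\sum_{I_{A'\setminus A}}U_{I_A}F_{I_{A'\setminus A}}T_{(A')^c}a_{I_{A'}}=0.
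\]
The term $A'=A$ is $U_{I_A}T_{A^c}a_{I_A}$. So, outside $\Omega'$,
\[
\Phi_A\le\sum_{A'\supsetneq A}\Big(\sum_{I_A}\Big|\sum_{I_{A'\setminus A}}U_{I_A}F_{I_{A'\setminus A}}T_{(A')^c}a_{I_{A'}}\Big|^2\Big)^{1/2}.
\]

\step{Step 3: Induction.} Fix $i\in A'\setminus A$ and freeze the spatial variables other than $x_i$. Regard the index $I_A$ and the Hilbert space parameters of the other factors as coordinates in $\cK$. By \eqref{eq:size} and \eqref{eq:canc}, Lemma~\ref{lem:far} applies for almost every choice of the frozen variables. After integration in them, it gives an expression of the same form with $A\cup\{i\}$ in place of $A$. Repeating this bounds the $L^p$ quasi-norm of the term $A'$ by $C\|\Phi_{A'}\|_p$. Hence
\[
\|\Phi_A\|_p^p\le C+C\sum_{A'\supsetneq A}\|\Phi_{A'}\|_p^p.
\]
Downward induction on $A$, starting from $A=\{1,\dots,k\}$, proves the proposition.
\end{proof}

\subsection{Atomic decompositions}

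\begin{lemma}\label{lem:group}
Let $d_R\ge0$ be indexed by dyadic rectangles. Assume that $\sum d_R^2<\infty$ and $G=(\sum d_R^2|R|^{-1}\one_R)^{1/2}\in L^p$. Then the rectangles with $d_R>0$ can be partitioned into finite families $\cR_\nu$ such that
\[
\Omega_\nu=\bigcup_{R\in\cR_\nu}3R,\qquad c_\nu=|\Omega_\nu|^{1/p-1/2}\Big(\sum_{R\in\cR_\nu}d_R^2\Big)^{1/2}
\]
satisfy $\sum c_\nu^p\le C\|G\|_p^p$. If $k=1$, we may arrange that each family has a member containing all its other members.
\end{lemma}

\begin{proof}
Let $O_m=\{G>2^m\}$. Each $R$ with $d_R>0$ belongs to exactly one of the families
\[
\mathcal F_m=\{R:d_R>0,\ |R\cap O_m|>|R|/2\ge|R\cap O_{m+1}|\}.
\]
The set $O_m'=\bigcup_{R\in\mathcal F_m}3R$ has measure at most $C|O_m|$, by the strong maximal theorem. Moreover,
\[
\sum_{R\in\mathcal F_m}d_R^2\le2\int_{O_m'\setminus O_{m+1}}G^2\le C4^m|O_m|.
\]
Cut $\mathcal F_m$ into finite families, of which the $j$th, $j\ge0$, carries at most $4^{-j}$ times this sum. The $j$th family has $c_\nu^p\le C2^{-jp}2^{mp}|O_m|$. Summing in $j$ and $m$ gives the bound. For $k=1$, split each family according to its maximal cubes. These are disjoint, so H\"older's inequality preserves the bound.
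\end{proof}

\begin{proposition}\label{prop:decomp}
We have $\|f\|_{\at,\bL}\le C\|S_{\bL}f\|_p$ for $f\in L^2$. If $k=1$, it suffices to use atoms with one component $a_I$ and $\Omega=3I$.
\end{proposition}

\begin{proof}
\textbf{Step 1: One factor.} Choose an even Schwartz function $\varphi$ whose Fourier transform is supported in $|\xi|\le1/(2\sqrt n)$. Normalize it so that $\Psi(s)=s^{2N+2}\varphi(s)$ satisfies $\int_0^\infty\Psi(s)s^2e^{-s^2}\,ds/s=1$. By the spectral theorem,
\[
\pi u=\int_0^\infty\Psi(t\sqrt L)u(\cdot,t)\,\frac{dt}t
\]
is bounded from $L^2(dy\,dt/t)$ to $L^2$, and it maps $(D_tf)_{t>0}$ to $f$.

Let $u$ be supported in $\widehat I=I\times(0,2\sqrt n\,r]$, where $r=\ell(I)$. Then $\pi u=L^{N+1}b$, with $b=\int t^{2N+2}\varphi(t\sqrt L)u(\cdot,t)\,dt/t$. Both $\pi u$ and $b$ are supported in $3I$, and $\|b\|_2\le Cr^{2N+2}\|u\|_2$. Apply \eqref{eq:gauss} to $K_s\pi u$ for $s\le r^2$, and to $L^{N+1}K_sb$ for $s>r^2$. This gives
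\[
\Big|\int(x-x_I)^\alpha K_s\pi u\Big|\le C(s+r^2)^{|\alpha|/2}\min(1,r^2/s)^{N+1}|I|^{1/2}\|u\|_2.
\]
Squaring and integrating in $s$, we obtain
\begin{equation}\label{eq:Mpi}
\|\cM_I\pi u\|_2\le C\|u\|_2\qquad\text{for }u\in L^2(\widehat I).
\end{equation}

\step{Step 2: The product.} Let $u(y,t)=D^{(1)}_{t_1}\cdots D^{(k)}_{t_k}f(y)$. The boxes
\[
W_R=\prod_iI_i\times\big(\sqrt{n_i}\,\ell(I_i),2\sqrt{n_i}\,\ell(I_i)\big]
\]
partition the product of the upper half-spaces. If $x\in R$, then $W_R$ lies in the product cone with vertex $x$. So for $d_R=\|u\one_{W_R}\|_2$ we have $G\le CS_{\bL}f$.

Put $f_R=\pi_1\cdots\pi_k(u\one_{W_R})$. This function is supported in $3R$, and $f=\sum f_R$ unconditionally in $L^2$. Tensor products of bounded Hilbert space operators are bounded. Hence \eqref{eq:Mpi} gives
\[
\Big\|\Big(\prod_{i\in B}\cM_{I_i}\Big)\sum_{R\in\mathcal E}f_R\Big\|_2^2\le C\sum_{R\in\mathcal E}d_R^2
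\]
for every $B$ and every family $\mathcal E$ of rectangles whose $i$th side is $I_i$ for $i\in B$. Thus, with the notation of Lemma~\ref{lem:group}, $(Cc_\nu)^{-1}\sum_{R\in\cR_\nu}f_R$ is an $\bL$-atom.

If $k=1$ and $I$ is the largest member of $\cR_\nu$, all the boxes of this family lie in $\widehat I$. By \eqref{eq:Mpi}, the whole sum may then be taken as one component.
\end{proof}

Propositions~\ref{prop:bounded} and~\ref{prop:decomp} together give Theorem~\ref{thm:A}.

\section{Local product Hardy spaces}\label{sec:local}

From now on $\gamma<1$ in each factor, so that $N=0$. A \emph{block} on a cube $I\subset\R^n$ is a function $a$ supported in $I$ with $\|a\|_2\le|I|^{1/2-1/p}$. Then $\|a\|_1\le\ell(I)^{-\gamma}$. We write
\[
m_a(t)=\int a\,\omega_t=\int K_ta,
\]
and call the block a \emph{simple atom} if $\int_0^\infty|m_a|^2dt\le\ell(I)^{2-2\gamma}$. The one-component atoms of Proposition~\ref{prop:decomp} are bounded multiples of simple atoms.

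\subsection{One-parameter facts}
We use the following classical results, for $g\in L^2(\R^n)$ and uniformly in $r$.

First, $\|g\|_{h^p_r}\asymp\|\sup_{0<t\le r^2}|H_tg|\|_p$. Comparable scales give equivalent quasi-norms. Multiplication by $\chi\in C_c^\infty$ with $|\partial^\alpha\chi|\le C_\alpha r^{-|\alpha|}$ is bounded on $h^p_r$. See \cite{G,Ry}.

Second, let $r$ be a power of $2$. There is an orthonormal basis $(w_{I,\theta})$ of $L^2$, where $I$ runs over the dyadic cubes with $\ell(I)\le r$ and $\theta$ over sets of bounded size, with these properties. The function $w_{I,\theta}$ is supported in $3I$, it has mean zero if $\ell(I)<r$, and
\begin{equation}\label{eq:wavelet}
\Big\|\Big(\sum_{I,\theta}|\langle g,w_{I,\theta}\rangle|^2|I|^{-1}\one_I\Big)^{1/2}\Big\|_p\le C\|g\|_{h^p_r}.
\end{equation}
This is the Daubechies wavelet characterization of $h^p=F^0_{p,2}$ \cite[Theorem~1.64]{Tr}. To get support in $3I$, we attach each wavelet to an ancestor of its cube of fixed generation. This change preserves \eqref{eq:wavelet}, by the Fefferman--Stein inequality.

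Let $I$ have side $s$. The usual maximal function estimates show that a block on $I$ has bounded $h^p_r$ quasi-norm if $s\ge r$ or if its mean is zero. The same holds for functions of mean zero which are bounded by $|I|^{-1/p}e^{-c|x-x_I|^2/s^2}$. For $s\le r$, the local maximal function of $|I|^{-1}\one_I$ is comparable to $(s+|x-x_I|)^{-n}$ when $|x-x_I|\le r$, and has Gaussian decay farther out. Hence
\begin{equation}\label{eq:indicator}
\big\||I|^{-1}\one_I\big\|_{h^p_r}\asymp s^\gamma/\eps(s/r),\qquad s\le r.
\end{equation}
Subtracting the mean, we find that every block on $I$ satisfies
\begin{equation}\label{eq:block}
\|a\|_{h^p_r}\le C+Cs^\gamma\Big|\int a\Big|\Big/\eps(s/r).
\end{equation}
Compare the approximate atoms of \cite{DLPV}.

\subsection{Passage to products}
The next lemma is the argument of \cite[Lemma~3.2 and Section~4]{H}.

\begin{lemma}\label{lem:tensor}
Let $A_i,B_i$ be bounded linear maps from $L^2(\R^{n_i})$ into $L^2$ spaces of Hilbert-space-valued functions. Suppose that $\|B_if\|_p\le C_i\|A_if\|_p$ for all $f\in L^2(\R^{n_i})$. Then
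\[
\|B_1\cdots B_kf\|_p\le CC_1\cdots C_k\|A_1\cdots A_kf\|_p,\qquad f\in L^2.
\]
\end{lemma}

\begin{proof}
Apply the hypothesis to a finite sum $\sum\pm f_\nu$, raise to the power $p$, and average over the signs. The Khintchine--Kahane inequality gives $\mathbb E|\sum\pm v_\nu|^p\asymp(\sum|v_\nu|^2)^{p/2}$ in a Hilbert space. By monotone convergence, the hypothesis therefore extends to $\cK$-valued functions. Use this to replace $B_i$ by $A_i$ in one variable at a time, with the other spatial variables frozen and then integrated.
\end{proof}

Apply the lemma to the cutoff and scale estimates, and use \eqref{F}. If $g$ is supported in $Q_1^{**}\times\dots\times Q_k^{**}$, we obtain
\begin{equation}\label{eq:neighbours}
\|g\|_{\cQ}\le C\|g\|_{h^p_{\ell(Q_1),\dots,\ell(Q_k)}}.
\end{equation}

\begin{proposition}\label{prop:local}
We have $\|f\|_{\cQ}\asymp\|f\|_{\at,\cQ}$ for $f\in L^2$. If $k=1$, it suffices to use blocks on cubes $I\subset Q^{**}$, $Q\in\cQ$, which have mean zero or satisfy $\ell(I)\ge\ell(Q)/8$.
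\end{proposition}

\begin{proof}
\textbf{Step 1: Decomposition.} Let $g=\phi_{Q_1}\cdots\phi_{Q_k}f$, and let $r_i$ be the power of $2$ in $[\ell(Q_i)/8,\ell(Q_i)/4)$. Expand $g$ in the product of the wavelet bases at the scales $r_i$. Let $g_R$ be the sum of the terms attached to $R$, and let $d_R=\|g_R\|_2$.

If $g_R\ne0$, then $3R$ meets $\prod Q_i^*$, so $3R\subset\prod Q_i^{**}$. Also $\int g_R\,dx_i=0$ when $\ell(I_i)<r_i$. By \eqref{eq:wavelet} and Lemma~\ref{lem:tensor}, the function $G$ of Lemma~\ref{lem:group} satisfies $\|G\|_p\le C\|g\|_{h^p_{\ell(Q_1),\dots,\ell(Q_k)}}$. The $g_R$ are orthogonal, so $c_\nu^{-1}\sum_{R\in\cR_\nu}g_R$ is a $\cQ$-atom. For $k=1$ it is a block of the stated kind.

Now sum over $Q_1,\dots,Q_k$. The combined series converges unconditionally in $L^2$, by orthogonality and the bounded overlap of the sets $\prod Q_i^{**}$. Thus $\|f\|_{\at,\cQ}\le C\|f\|_{\cQ}$.

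\step{Step 2: Estimates for atoms.} Let $L'=-\Delta+r^{-2}$, for which $\omega_t=e^{-t/r^2}$. A simple atom for $L'$ on a cube of side $s$ has $|\int a|\le Cs^{-\gamma}s/r$. Since $u\le\eps(u)$ for $u\le1$, it is bounded in $h^p_r$ by \eqref{eq:block}. So Proposition~\ref{prop:decomp} gives $\|g\|_{h^p_r}\le C\|S_{L'}g\|_p$.

Let $a$ be a $\cQ$-atom, and let $L_i'=-\Delta+\ell(Q_i)^{-2}$. For these operators, $\cM_{I_i}$ annihilates $a_{I_A}$ if $i\in A$ and $\ell(I_i)<\ell(Q_i)/8$. For larger $I_i$ it is uniformly bounded on $L^2(3I_i)$. Hence $a$ is a bounded multiple of an $\bL'$-atom. By \eqref{eq:neighbours}, Lemma~\ref{lem:tensor} and Proposition~\ref{prop:bounded}, $\|a\|_{\cQ}\le C\|S_{\bL'}a\|_p\le C$.
\end{proof}

\section{Comparison with Schr\"odinger Hardy spaces}\label{sec:comparison}

In this section $k=1$.

\subsection{The Hardy norm of a block}
Let $a$ be a block on a cube $I$ of side $r$. For $j\ge0$ put $r_j=2^jr$ and
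\[
m_j=\sup_{r_j^2\le t\le r_{j+1}^2}|m_a(t)|,\qquad
e_j=2^{-j}r^{-\gamma}+\sum_{i=0}^j2^{i-j}m_i,\qquad
\Sigma(a)=\sum_{j\ge0}(r_j^\gamma m_j)^p.
\]
Lemma~\ref{lem:energy} gives
\begin{equation}\label{eq:pointwise}
|K_ta(x)|+|tLK_ta(x)|\le Ce_jr_j^{-n}e^{-c|x-x_I|^2/r_j^2},\qquad r_j^2\le t\le r_{j+1}^2.
\end{equation}
For a simple atom, it gives the same bound with $2^{-j}r^{-\gamma}$ in place of $e_j$. Since $\gamma<1$, for every $J$ we have
\begin{equation}\label{eq:conv}
\sum_{j\le J}(r_j^\gamma e_j)^p\le C+C\sum_{j\le J}(r_j^\gamma m_j)^p.
\end{equation}

\begin{proposition}\label{prop:norm}
Every block satisfies $1+\|S_La\|_p^p\asymp1+\Sigma(a)$, with constants depending only on $n$ and $p$.
\end{proposition}

\begin{proof}
\textbf{Step 1: Upper bounds.} For $\beta\ge1$ let $\cN_\beta f(x)=\sup_{|y-x|<\beta\sqrt t}|K_tf(y)|$. This operator is bounded on $L^2$. We split $S_La$ and $\cN_\beta a$ according to the semigroup time $t$.

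The times $t\le r^2$ contribute a bounded $L^p$ quasi-norm. On a large fixed multiple of $I$ this follows from the $L^2$ bound. Elsewhere \eqref{eq:gauss} gives the majorant $Cr^{-n/p}e^{-c|x-x_I|^2/r^2}$. By \eqref{eq:pointwise}, the times in $[r_j^2,r_{j+1}^2]$ contribute at most $Cr_j^\gamma e_j$. So \eqref{eq:conv} yields
\[
\|S_La\|_p^p\le C(1+\Sigma(a)),\qquad\|\cN_\beta a\|_p^p\le C_\beta(1+\Sigma(a)).
\]
A simple atom has $m_j\le C2^{-j}r^{-\gamma}$, and hence $\Sigma(a)\le C$. Proposition~\ref{prop:decomp} now gives $\|\cN_\beta f\|_p\le C_\beta\|S_Lf\|_p$ for all $f\in L^2$.

\step{Step 2: The lower bound.} Split $\int K_ta$ at $|y-x_I|=\beta r_j$, and use \eqref{eq:pointwise} on the outer part. This gives
\[
m_j\le C_\beta r_j^n\inf_{|x-x_I|<r_j}\cN_{\beta+1}a(x)+Ce^{-c\beta^2}e_j,
\]
where $C$ is independent of $\beta$. We have $(n+\gamma)p=n$, and the annuli $r_j/2<|x-x_I|<r_j$ are disjoint. So, by \eqref{eq:conv},
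\[
\sum_{j\le J}(r_j^\gamma m_j)^p\le C_\beta\|\cN_{\beta+1}a\|_p^p+Ce^{-cp\beta^2}\Big(1+\sum_{j\le J}(r_j^\gamma m_j)^p\Big).
\]
Fix $\beta$ so large that the last sum can be absorbed, and let $J\to\infty$.
\end{proof}

\subsection{Neumann energies and loss of mass}
Put
\[
\kappa(I)=\frac1{|I|}\int_I\big(1-\omega_{\ell(I)^2}\big).
\]

\begin{lemma}\label{lem:neumann}
Let $J$ run over the tiling of $\R^n$ by translates of $I$. Then
\[
c\lambda(I)\le\kappa(I)\le C\sum_Je^{-c|x_J-x_I|^2/\ell(I)^2}\lambda(J).
\]
Moreover, if $I\subset I'$ and $\ell(I')\le\Lambda\ell(I)$, then $\lambda(I)\le C_\Lambda\lambda(I')$.
\end{lemma}

\begin{proof}
By dilation assume that $\ell(I)=1$.

\step{Step 1: A capacity.} For a cube $J$ with $1\le\ell(J)\le\Lambda$, put
\[
\mathcal C(J)=\inf_{v\in W^{1,2}(\R^n)}\Big(\|v\|^2_{W^{1,2}}+\int_JV|1-v|^2\Big).
\]
We claim that $\mathcal C(J)\asymp\lambda(J)$. Both quantities are bounded. If $\mathcal C(J)$ is small and $v$ is nearly extremal, then $\|1-v\|_{L^2(J)}\ge1/2$. Testing \eqref{eq:lambda} with $1-v$ gives $\lambda(J)\le C\mathcal C(J)$.

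If $\lambda(J)$ is small, let $u$ be nearly extremal with $\|u\|_{L^2(J)}=1$. By Poincar\'e's inequality its mean satisfies $|u_J|\asymp1$, and $\|1-u/u_J\|_{W^{1,2}(J)}\le C\|\nabla u\|_{L^2(J)}$. Taking for $v$ a Sobolev extension of $1-u/u_J$ gives $\mathcal C(J)\le C\lambda(J)$.

Since $\mathcal C$ increases with the cube, the last assertion of the lemma follows.

\step{Step 2: The semigroup.} Let $J$ be a unit cube and $W=V\one_J$. Let $K_t^J$ be the semigroup of $-\Delta+W$, and $\omega_t^J=K_t^J\one$. The Feynman--Kac formula gives
\begin{gather}
1-\omega_t^J=\int_0^tK_s^JW\,ds=\int_0^tH_{t-s}(W\omega_s^J)\,ds,\label{eq:duhamel}\\
1-\omega_t^I\le1-\omega_t\le\sum_J(1-\omega_t^J).\label{eq:subadd}
\end{gather}
Since $W\in L^1$, it belongs to the dual of the form domain of $-\Delta+W$. The minimizer for $\mathcal C(J)$ is therefore
\[
v=(1-\Delta+W)^{-1}W=\int_0^\infty e^{-s}(1-\omega_s^J)\,ds,
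\]
and $\mathcal C(J)=\int W(1-v)$. As $\omega_s^J$ is nonincreasing in $s$, we get
\[
\lambda(J)\asymp\int_0^\infty e^{-s}\int W\omega_s^J\,dx\,ds\asymp\int_0^1\int W\omega_s^J\,dx\,ds.
\]
By \eqref{eq:duhamel}, $\int_I(1-\omega_1^J)=\int_0^1\int W\omega_s^J\,H_{1-s}\one_I\,dx\,ds$. This is at most $Ce^{-c|x_J-x_I|^2}\lambda(J)$. For $J=I$ it is at least $c\lambda(I)$. Now apply \eqref{eq:subadd}.
\end{proof}

We shall use the elementary inequality
\begin{equation}\label{eq:eps}
\eps(us)\le u^\gamma(1+\log u)\,\eps(s),\qquad u\ge1,\ s>0.
\end{equation}

\begin{lemma}\label{lem:osc}
Assume \eqref{Kp}. Let $Q\in\cQ$ and $\ell=\ell(Q)$. For every $c_0>0$,
\begin{equation}\label{eq:loss}
s^{-n}\int e^{-c_0|y-x|^2/s^2}\big(1-\omega_{s^2}(y)\big)\,dy\le C\eps(s/\ell),\qquad x\in Q^{**},\ s>0.
\end{equation}
If $I\subset Q^{**}$ is a cube of side $r$, and $(\omega_t)_I$ is the mean of $\omega_t$ on $I$, then
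\begin{equation}\label{eq:osc}
\|\omega_t-(\omega_t)_I\|_{L^2(I)}\le C|I|^{1/2}\eps(r/\ell),\qquad t>0.
\end{equation}
\end{lemma}

\begin{proof}
For \eqref{eq:loss} we may assume that $s\le\ell$. Tile $\R^n$ by cubes $J$ of side $s$. By Lemma~\ref{lem:neumann}, the left side is at most $C\sum_Je^{-c|x_J-x|^2/s^2}\lambda(J)$. If $J$ meets $Q^{***}$, then $\lambda(J)\le C\eps(s/\ell)$, by \eqref{F} and \eqref{Kp}. The other cubes contribute at most $Cs/\ell\le C\eps(s/\ell)$.

For \eqref{eq:osc}, let $|b|\le|I|^{-1}\one_I$ and $\int b=0$. Put $\sigma_0=0$, $\sigma_j=\min(2^{j-1}r^2,t)$ for $j\ge1$, and $\delta_j=\sigma_{j+1}-\sigma_j$. Telescope the numbers $\int H_{\sigma_j}b\cdot\omega_{t-\sigma_j}$, the last of which is $\int b=0$. This gives
\[
\int b\,\omega_t=\sum_{j:\,\delta_j>0}\int H_{\sigma_j}b\cdot(K_{\delta_j}-H_{\delta_j})\omega_{t-\sigma_{j+1}}.
\]
The operator $H_\delta-K_\delta$ has a nonnegative kernel. Hence $|(K_\delta-H_\delta)\omega_\sigma|\le1-\omega_\delta$ for all $\sigma$. So the term $j=0$ is at most $\kappa(I)\le C\eps(r/\ell)$. For $j\ge1$ we have $\delta_j\le\sigma_j$ and
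\[
|H_{\sigma_j}b(y)|\le C2^{-j/2}\sigma_j^{-n/2}e^{-c|y-x_I|^2/\sigma_j}.
\]
By \eqref{eq:loss} and \eqref{eq:eps}, these terms add up to at most $C\sum_j2^{-j/2}\eps(2^{j/2}r/\ell)\le C\eps(r/\ell)$.

By duality, the mean oscillation of $\omega_t$ on $I$ is at most $C\eps(r/\ell)$. The same bound holds on all subcubes of $I$, since $\eps$ is nondecreasing. The John--Nirenberg inequality gives \eqref{eq:osc}.
\end{proof}

\begin{lemma}\label{lem:decay}
For an admissible covering, the conditions $(\mathrm D_1)$, \eqref{N} and \eqref{D} are equivalent. They imply that $\omega_t\le C(\ell(Q)^2/t)^\delta$ on $Q^{****}$, for some $\delta>0$.
\end{lemma}

\begin{proof}
The power bound implies \eqref{D}, and \eqref{D} implies $(\mathrm D_1)$.

\step{Step 1: $(\mathrm D_1)$ implies \eqref{N}.} By monotonicity there is a fixed $j$ such that $\omega_{4^j\ell(Q)^2}$ has mean at most $1/2$ on $Q$. Thus $\kappa(2^jQ)\ge2^{-jn-1}$. By Lemma~\ref{lem:neumann} and the bound $\lambda\le1$, some translate $J$ of $2^jQ$ within distance $C\ell(Q)$ of $Q$ has $\lambda(J)\ge c$. The last assertion of that lemma gives \eqref{N}.

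\step{Step 2: \eqref{N} gives a loss of mass at every large scale.} Take $x_Q=0$, and let $t\ge t_0=C_0\ell(Q)^2$. If $C_0$ is large and $c_0$ is small, \eqref{eq:growth} shows that every $P\in\cQ$ meeting $B(0,c_0\sqrt t)$ has $\ell(\Lambda P)^2\le t/2$. On each such $\Lambda P$, the mean of $1-\omega_{t/2}$ is at least $\kappa(\Lambda P)\ge c$. Vitali's lemma selects disjoint cubes $\Lambda P$ of total measure at least $ct^{n/2}$, all lying in $B(0,C\sqrt t)$. Since $\omega_t\le H_{t/2}\omega_{t/2}$,
\[
1-\omega_t(y)\ge H_{t/2}(1-\omega_{t/2})(y)\ge c_1>0\qquad\text{for }|y|^2\le4nt.
\]

\step{Step 3: Iteration.} Let $\eta=c_1/(6n)$ and $w_t(y)=1+\eta|y|^2/t$. Then
\[
K_tw_{2t}(y)\le\omega_t(y)+\eta|y|^2/(2t)+\eta n.
\]
The right side is at most $1-c_1/2$ if $|y|^2\le4nt$, and at most $1+\frac34\eta|y|^2/t$ otherwise. So $K_tw_{2t}\le\theta w_t$ for $t\ge t_0$, with a fixed $\theta<1$. Consequently $K_{2t}w_{2t}\le\theta K_tw_t$. On $Q^{****}$ we get $\omega_{2^jt_0}\le\theta^jK_{t_0}w_{t_0}\le C\theta^j$, which is the power bound.
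\end{proof}

\subsection{The one-parameter comparison}

\begin{proposition}\label{prop:one}
The inequality $\|f\|_{\cQ}\le C\|S_Lf\|_p$ holds for all $f\in L^2$ if and only if \eqref{Kp} holds. In that case, the reverse inequality holds if and only if \eqref{Dp} holds.
\end{proposition}

\begin{proof}
Throughout, $r=\ell(I)$ and $\ell=\ell(Q)$.

\step{Step 1: Sufficiency of \eqref{Kp}.} By Proposition~\ref{prop:decomp}, it is enough to bound $\|a\|_{\cQ}$ for a simple atom $a$ on $I$.

Suppose first that every cube of $\cQ$ meeting $I$ has side less than $r$. By \eqref{F}, all $P\in\cQ$ with $P^*\cap I\ne\varnothing$ lie in a fixed multiple of $I$. By \eqref{eq:block} and H\"older's inequality,
\[
\|a\|_{\cQ}^p\le C\sum_P|P|^{1-p/2}\|\phi_Pa\|_2^p\le C|I|^{1-p/2}\|a\|_2^p\le C.
\]

Otherwise $I$ meets some $Q$ with $r\le\ell$, and so $I\subset Q^{**}$. Use \eqref{eq:pointwise} for simple atoms, together with \eqref{eq:loss}:
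\[
|m_a(r_j^2)-m_a(r_{j+1}^2)|\le\int|K_{r_j^2}a|\,(1-\omega_{r_{j+1}^2})\le C2^{-j}r^{-\gamma}\eps(r_{j+1}/\ell).
\]
Since $m_a(t)\to0$ as $t\to\infty$, summation and \eqref{eq:eps} give $|m_a(r^2)|\le Cr^{-\gamma}\eps(r/\ell)$. By \eqref{eq:loss} and \eqref{eq:osc}, also
\[
\Big|\int a-m_a(r^2)\Big|\le\|a\|_2\|1-\omega_{r^2}\|_{L^2(I)}\le Cr^{-\gamma}\eps(r/\ell).
\]
Now \eqref{eq:block} and \eqref{eq:neighbours} give $\|a\|_{\cQ}\le C$.

\step{Step 2: Necessity of \eqref{Kp}.} Let $I$ meet $Q$, with $r\le\ell$. Put $g=|I|^{-1/p}\one_I$ and $f=g-K_{r^2}g$. Then
\[
\mu:=\int f=r^{-\gamma}\kappa(I),\qquad|f(x)|\le C|I|^{-1/p}e^{-c|x-x_I|^2/r^2}.
\]
We have $D_tf=\int_0^{r^2}t^2L^2K_{t^2+s}g\,ds=D_tg-t^2LK_{t^2+r^2}g$. By \eqref{eq:gauss}, these two expressions give, respectively,
\[
|D_tf(y)|\le C
\begin{cases}
r^{-\gamma}(r/t)^2t^{-n}e^{-c|y-x_I|^2/t^2},&t\ge r,\\
r^{-n/p}(t/r)^2e^{-c|y-x_I|^2/r^2},&t<r,\ y\notin3I.
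\end{cases}
\]
As in Step~1 of the proof of Proposition~\ref{prop:norm}, it follows that $\|S_Lf\|_p\le C$. By hypothesis, $\|f\|_{\cQ}\le C$.

Let $\phi$ be the sum of the $\phi_P$ with $P^*\cap Q^{**}\ne\varnothing$. Then $\phi=1$ on $I$, and $\|\phi f\|_{h^p_\ell}\le C$ by \eqref{F}. The function $f_0=f-\mu|I|^{-1}\one_I$ has mean zero and Gaussian decay, so $\|\phi f_0\|_{h^p_\ell}\le C$. Since $\mu|I|^{-1}\one_I=\phi f-\phi f_0$, \eqref{eq:indicator} gives $\kappa(I)\le C\eps(r/\ell)$. Lemma~\ref{lem:neumann} yields \eqref{Kp}.

\step{Step 3: Sufficiency of \eqref{Dp}.} By Propositions~\ref{prop:local} and~\ref{prop:norm}, it is enough to bound $\Sigma(a)$ for a block on $I\subset Q^{**}$ which has mean zero or $r\ge\ell/8$. In the first case by \eqref{eq:osc}, and in the second trivially,
\[
|m_a(t)|\le Cr^{-\gamma}\eps(r/\ell),\qquad t>0.
\]
Let $j_0$ be the first index with $r_{j_0}\ge4\ell$. By the definition of $\eps$,
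\[
\sum_{j\le j_0}(r_j^\gamma m_j)^p\le C\eps(r/\ell)^p\sum_{j\le j_0}2^{j\gamma p}\le C,\qquad
e_{j_0}\le Cr^{-\gamma}\eps(r/\ell)\le C\ell^{-\gamma}.
\]
Thus \eqref{eq:pointwise} gives $|K_{r_{j_0}^2}a(x)|\le C\ell^{-n/p}e^{-c|x-x_Q|^2/\ell^2}$. For $t\ge r_{j_0}^2$ we have $m_a(t)=\int K_{r_{j_0}^2}a\cdot\omega_{t-r_{j_0}^2}$. Hence, for $j>j_0$,
\[
m_j\le C\ell^{-n/p}\sum_{P\in\cQ}w_P\int_P\omega_{r_{j-1}^2},\qquad w_P=\sup_{x\in P}e^{-c|x-x_Q|^2/\ell^2}.
\]

Fix $P$ and consider $\sum_{j>j_0}(r_j^\gamma\int_P\omega_{r_{j-1}^2})^p$. By \eqref{Dp} and monotonicity, the terms with $r_{j-1}\ge\ell(P)$ add up to at most $C(\ell(P)^\gamma|P|)^p=C|P|$. There are at most $C\log(2+\ell(P)/\ell)$ other terms, and each is at most $C|P|$. Therefore
\[
\sum_{j>j_0}(r_j^\gamma m_j)^p\le C\ell^{-n}\sum_P|P|\,w_P^p\log\big(2+\ell(P)/\ell\big).
\]
By \eqref{eq:growth}, $\ell+|x-x_Q|$ varies by a bounded factor on $P$ and is at least $c\ell(P)$ there. So the right side is at most $C\ell^{-n}\int(1+|x-x_Q|/\ell)^{-n-1}dx\le C$.

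\step{Step 4: Necessity of \eqref{Dp}.} The block $a=|Q|^{-1/p}\one_Q$ has $\|a\|_{\cQ}\le C$, by \eqref{eq:block} and \eqref{eq:neighbours}. Hence $\|S_La\|_p\le C$, and Proposition~\ref{prop:norm} gives $\Sigma(a)\le C$. For this block, $\Sigma(a)$ is the sum in \eqref{Dp}.
\end{proof}

\section{Proofs of the main results}\label{sec:proofs}

\subsection{The local characterizations}
Theorem~\ref{thm:A} was established in Section~\ref{sec:general}.

\begin{proof}[Proof of Theorem~\ref{thm:B}]
Proposition~\ref{prop:local} shows that (a) and (b) are equivalent.

Regard $f\mapsto(\cB_{\ell(Q)}(\phi_Qf))_{Q\in\cQ_i}$ as a bounded map from $L^2(\R^{n_i})$ to $L^2(\cQ_i\times\R^{n_i};\ell^2)$. Then $\|f\|_{\cQ}$ is the $L^p$ quasi-norm of the product of these $k$ maps applied to $f$. So (c) implies (b), by Proposition~\ref{prop:one} and Lemma~\ref{lem:tensor}.

Assume (b). Choose $f_i\ne0$ with $S_{L_i}f_i\in L^p$, for instance nonzero atoms. Both quasi-norms in (b) factor on tensor products and vanish only at zero. Applying (b) to $f_1\otimes\dots\otimes f_k$ shows that every $\|f_i\|_{\cQ_i}$ is finite and positive. Now vary one factor and keep the others fixed. This gives the one-parameter equivalence in that factor, and Proposition~\ref{prop:one} gives (c).
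\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:C}]
\textbf{Step 1: The completion.} By Theorem~\ref{thm:A}, $\|f\|_1\le C\|S_{\bL}f\|_1$ for $f\in L^2$. So a Cauchy sequence $(f_m)$ for the Hardy norm has a limit $f$ in $L^1$. By \eqref{eq:gauss}, the functions $T_1\cdots T_kf_m$ converge pointwise in all variables to $T_1\cdots T_kf$. This must be their limit in vector-valued $L^1$. Hence the completion embeds in $L^1$, and its norm is $\|S_{\bL}f\|_1$.

Summable series of $\bL$-atoms converge in $H^1_{\bL}$, by Proposition~\ref{prop:bounded}. Conversely, every $f\in H^1_{\bL}$ is the sum of a series of $L^2$ functions whose Hardy norms add up to at most $2\|S_{\bL}f\|_1$. Decomposing each term by Theorem~\ref{thm:A} gives $H^1_{\bL}=H^1_{\at}(\bL)$.

\step{Step 2: The criterion.} Suppose that $(\mathrm K_1)$ and \eqref{N} hold in each factor. By Lemma~\ref{lem:decay}, statement (a) of Theorem~\ref{thm:B} holds. The argument of Step~1 then applies to $\cQ$-atoms.

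Conversely, suppose that $H^1_{\bL}=H^1_{\at}(\cQ)$ with equivalent norms. Then $\cQ$-atoms have bounded Hardy norms, so $\|S_{\bL}f\|_1\le C\|f\|_{\cQ}$ on $L^2$, by Proposition~\ref{prop:local}. If $f\in L^2$ and $S_{\bL}f\in L^1$, then $f$ is an $L^1$-convergent sum of $\cQ$-atoms. These have bounded norms $\|\cdot\|_{\cQ}$, so Fatou's lemma gives $\|f\|_{\cQ}\le C\|S_{\bL}f\|_1$. Thus (b) of Theorem~\ref{thm:B} holds. That theorem and Lemma~\ref{lem:decay} give $(\mathrm K_1)$ and \eqref{N}.
\end{proof}

\subsection{Finitely many exact conditions do not suffice}

\begin{proof}[Proof of Proposition~\ref{prop:no}]
Let $I$ be a unit cube. By \eqref{eq:pointwise}, \eqref{eq:conv} and Proposition~\ref{prop:norm},
\begin{equation}\label{eq:L1sum}
\sum_{j\ge0}\|K_{4^j}f\|_1\le C_1\big(\|f\|_2+\|S_Lf\|_1\big),\qquad f\in L^2(I),
\end{equation}
with $C_1$ independent of $V$. Fix $m$ and let $\Theta=C_1(m+1)$. We write $K^U_t$ for the heat semigroup killed on leaving an open set $U$.

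\step{Step 1: Disjoint domains.} Take disjoint parallel closed rays $\Gamma_1,\dots,\Gamma_m$ starting at interior points of $I$. We construct smooth bounded open sets $O_1,\dots,O_m$ with disjoint closures, such that $\overline{O_l}$ misses $\Gamma_i$ for $i>l$.

Given $O_1,\dots,O_{l-1}$, let $U$ be the component containing $\Gamma_l$ of the complement of $\bigcup_{i<l}\overline{O_i}\cup\bigcup_{i>l}\Gamma_i$. For $n\ge3$, rays are polar and Brownian motion is transient. So Brownian motion started far out on $\Gamma_l$ stays in $U$ forever with positive probability. Since $U$ is connected, the same is true at every point of $U$.

Let $f_l$ be the $L^2$-normalized indicator of a ball with closure in $U\cap I$. Then $\sum_j\|K^U_{4^j}f_l\|_1=\infty$. By monotone convergence there is a smooth open set $O_l$, with compact closure in $U$ and containing the ball, such that $\sum_j\|K^{O_l}_{4^j}f_l\|_1>\Theta$. Choose $J$ so that these $m$ inequalities hold with the sums restricted to $j\le J$.

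\step{Step 2: A potential for each $m$.} Let $V_m=M\one_{\R^n\setminus\bigcup O_l}$. As $M\to\infty$, the Feynman--Kac formula gives $K_tf_l\to K_t^{O_l}f_l$ in $L^1$. The limits have disjoint supports, and the $f_l$ are orthonormal. So for large $M$ there is $\Theta'>\Theta$ such that
\[
\sum_{j\le J}\|K_{4^j}f\|_1\ge\Theta'\|f\|_2,\qquad f\in E=\operatorname{span}(f_1,\dots,f_m).
\]

\step{Step 3: One potential.} Brownian motion started in $I$ is unlikely to leave a large ball $B_m$ before time $4^J$. Hence, if $B_m$ is large enough, the last inequality holds with $\Theta$ in place of $\Theta'$ for every potential equal to $V_m$ on $B_m$. Translate these configurations so that the balls are disjoint and go to infinity. Let $V$ equal the translate of $V_m$ on the $m$th ball, and zero elsewhere. Now \eqref{eq:L1sum} gives the assertion.
\end{proof}

\subsection{Earlier hypotheses and examples}\label{sub:examples}
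Let $k=2$ and $p=1$. The atoms of \cite[Definition~2.3]{H} belong to $L^2$ and have bounded norms $\|\cdot\|_{\cQ}$. Every $f\in L^1$ with $\|f\|_{\cQ}<\infty$ decomposes into such atoms. These facts follow from \cite[Lemma~3.5, Proposition~3.7 and Corollary~3.10]{H}, which do not involve the potentials. By Proposition~\ref{prop:local}, the atomic space of \cite{H} is therefore $H^1_{\at}(\cQ)$, with norm equivalent to $\|\cdot\|_{\cQ}$. So $(\mathrm K_1)$ and \eqref{N} are necessary and sufficient for each of the two main theorems of \cite{H}.

Let $I$ meet $Q$, with $\ell(I)\le\ell(Q)$. Taking $x=x_I$ and $t=\ell(I)^2$ in \eqref{K}, and using \eqref{eq:lambda}, we get
\begin{equation}\label{eq:Kpower}
\lambda(I)\le\ell(I)^{2-n}\int_IV\le C\big(\ell(I)/\ell(Q)\big)^{2\delta}.
\end{equation}
Thus \eqref{K} implies $(\mathrm K_1)$, while \eqref{D} is equivalent to \eqref{N} by Lemma~\ref{lem:decay}.

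Conditions $(\mathrm K_1)$ and \eqref{N} determine the local scale. Suppose that two coverings satisfy them, and that $Q$ from the first meets $Q'$ from the second. Applying $(\mathrm K_1)$ to $I=\Lambda Q'$ gives $\ell(Q')\ge c\ell(Q)$. By symmetry, $\ell(Q')\asymp\ell(Q)$.

Finally, consider the potentials \eqref{eq:Vbeta}. For cubes of side $r\le1$, \eqref{eq:lambda} gives $\lambda(I)\le C(\log(e/r))^{-\beta}$. The reverse inequality holds for cubes centred at the origin, because $V_\beta\ge cr^{-2}(\log(e/r))^{-\beta}$ on them. Since $V_\beta\ge1$, the covering by unit cubes satisfies \eqref{N}. It satisfies $(\mathrm K_1)$ exactly when $\beta\ge1$.

For any covering, \eqref{N} and the upper bound for $\lambda$ force $\inf\ell(Q)>0$, so some cube contains the origin. There \eqref{eq:Kpower} fails for every $\beta>0$, and $(\mathrm K_1)$ fails for $\beta<1$. Hence no covering satisfies both \eqref{K} and \eqref{D}. For $\beta\ge1$ we nevertheless have $H^1_L=h^1$. For $0<\beta<1$ no covering gives a description with ordinary cancellation, but Theorem~\ref{thm:A} still applies.

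\end{document}
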